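# Censoring Agents in the Non-Regular CEO Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vempaty and Varshney bounded the constant $\beta=\lim_{R\to\infty}R^2D(R)$ of the non-regular CEO problem from above and below, where $D(R)$ is the least mean squared error at sum rate $R$. We give a short proof of both bounds. Each agent draws a sample from the test channel, rounds it, and usually withholds it unless it is near an end of the range allowed by the agent's own observation. With $L$ agents, the reports give distortion $O(1/L^2)$ and have joint entropy $o(L)$. Hence $\beta=0$ whenever the upper bound is finite, and no constant needs to be computed. The lower bound holds because its right side is zero. This cannot be improved: an example shows that the bound becomes false if its mutual information factor is given any positive value.

**Index Terms:** CEO problem, censoring, multiterminal source coding, midrange estimator

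## I. Introduction

Imagine a chief executive who collects risk assessments from a large staff and has little time to read them. If she will act only on the most optimistic and the most pessimistic assessment, then nearly every report she receives is wasted. Her subordinates cannot confer, so none of them knows whose assessment is extreme. However, each can sometimes tell that his own is not, and can then stay silent. We show that this is enough to prove the main theorem on the non-regular CEO problem.

Berger, Zhang, and Viswanathan [1] posed the CEO problem for discrete sources and found that the error decays exponentially in the sum rate $R$. Viswanathan and Berger [2] found a $1/R$ decay in the quadratic Gaussian case, whose sum rate was later determined exactly by Oohama [3]. Eswaran and Gastpar [4] treated non-Gaussian sources in Gaussian noise. Vempaty and Varshney [5] introduced the non-regular model studied here and bounded the limit of $R^2D(R)$. Their direct part quantizes three alphabets, approximates a test channel by a block code, bins the codewords, and computes the joint limit law of the sample extremes. Their converse uses the Chazan–Zakai–Ziv bound and an expansion of Chernoff information. The closest later work we know is that of Seo and Varshney [6], who treat $r$th power distortion, again with a midrange estimator and a Chazan–Zakai–Ziv converse.

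Our proof keeps the midrange estimator and the Slepian–Wolf step of [5], and replaces the rest by a scalar censoring rule. Censoring is an established idea in distributed detection, due to Rago, Willett, and Bar-Shalom [7]. Encoders that report only an extreme sample appear in time-delay estimation [8]. What we add is a rule that preserves the order of accuracy of the midrange while driving the rate per agent to zero. Block approximation of the test channel, limit laws for order statistics, and estimation-theoretic lower bounds are then unnecessary.

Sec. II states the problem and the theorem. Sec. III proves the upper bound. Sec. IV proves the lower bound and shows that it has no positive version. Sec. V discusses the consequences.

## II. Problem Description and Main Result

The source $\{X(t)\}$ is i.i.d. with density $f_X$ on $[0,1]$. Agents $i=1,\dots,L$ observe $Y_i(t)$ through conditionally independent copies of a memoryless channel with density $W(y|x)$. We suppress the coupling parameter $\alpha$ of [5], which is fixed throughout. Each agent separately encodes a block of $n$ observations, and the CEO estimates the source block from the $L$ messages. Logarithms are natural.

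Let $D(L,R)$ be the limit, as $n\to\infty$, of the least mean squared error per letter at sum rate at most $R$. It is nonincreasing in $L$, since an agent may send nothing. Put
$$
D(R)=\lim_{L\to\infty}D(L,R),\qquad 
\overline\beta=\limsup_{R\to\infty}R^2D(R),\qquad 
\underline\beta=\liminf_{R\to\infty}R^2D(R).
$$
We write $\beta$ when the last two agree. The hypothesis on the channel is the following.

**Property 1.** There is a real random variable $U$ with $X\to Y\to U$, and there are constants $K,\delta,\epsilon>0$, such that:

- **(P1)** Given $X=x$, $U$ has a density $f(u|x)$ supported in a bounded interval $[a(x),b(x)]$, and $EU^2<\infty$.
- **(P2)** The function $a+b$ has a $K$-Lipschitz inverse $l$.
- **(P3)** For all $x$ and $0<r\le\epsilon$, both $\Pr\{U\le a(x)+r\mid X=x\}$ and $\Pr\{U\ge b(x)-r\mid X=x\}$ are at least $\delta r$.

This is Property 1 of [5], with the conventions of its Sec. III written out. There $EU^2<\infty$ is taken as given, and the constant $\delta$ of the theorem is defined as a lower bound for $f(u|x)$ within distance $\epsilon$ of the end points. Both $\delta$ and $\epsilon$ are treated as independent of $x$, which gives (P3).

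Let $\mathcal S(W)$ be the set of such $U$. Define the Chernoff information and its right derivative by
$$
\mathsf C(\theta,\Delta)=-\min_{0\le s\le1}\log\int W^s(y|\theta)\,W^{1-s}(y|\theta+\Delta)\,dy,
\qquad 
g(\theta)=\lim_{\Delta\downarrow0}\frac{\mathsf C(\theta,\Delta)}{\Delta}.
$$
We allow $g=\infty$, and use the lower limit if the limit does not exist.

**Theorem 1.** *If $W$ satisfies Property 1, then*
$$
\overline\beta\le\frac{2K^2}{\delta^2}\Big(\inf_{U\in\mathcal S(W)}I(Y;U|X)\Big)^2 \tag{1}
$$
*and*
$$
\underline\beta\ge\Big(\inf_{U:\,X\to Y\to U}I(Y;U|X)\Big)^2\int_0^\infty h\int_0^1f_X(\theta)e^{-hg(\theta)}\,d\theta\,dh, \tag{2}
$$
*where the infima are over those $U$ with $I(Y;U|X)\neq0$. More precisely:*

*(a) If $I(Y;U|X)<\infty$ for some $U\in\mathcal S(W)$, then $\beta=0$.*

*(b) The infimum in (2) is zero and the integral is finite.*

*(c) There is a source and a channel satisfying Property 1 for which (2) fails if the infimum is replaced by any positive number.*

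Inequalities (1) and (2) are the theorem of [5], which writes minima where we write infima. Part (a) implies (1), since the right side of (1) is infinite when (a) does not apply. Part (b) implies (2). Part (c) shows that no other interpretation of the minimum in (2) gives a stronger true statement.

### A. An example with a finite upper bound

**Example 1.** Let $Y=X+\cos\Theta$ and $U=Y+\cos\Theta'$, where $\Theta,\Theta'$ are uniform on $[0,\pi]$ and $X,\Theta,\Theta'$ are independent. Then $a(x)=x-2$, $b(x)=x+2$, and $K=1/2$. The density of $1+\cos\Theta$ at $v\in(0,2)$ is at least $1/(\pi\sqrt{2v})$. So at distance $r<2$ from either end point,
$$
f(u|x)\ge\int_0^r\frac{dv}{2\pi^2\sqrt{v(r-v)}}=\frac1{2\pi}.
$$
The differential entropy of $\cos\Theta'$ is $\log(\pi/2)$, so $I(Y;U|X)\le\log4-\log(\pi/2)$. Thus part (a) applies.

## III. Direct Coding Theorem

Fix $U\in\mathcal S(W)$ with $I(Y;U|X)<\infty$. We define a discrete report $V_i$ for each agent. We then show that the reports have joint entropy $o(L)$ and determine $X$ with mean squared error $O(1/L^2)$.

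### A. Quantization and censoring

Let $Q_y$ be the law of $U$ given $Y=y$. Let $A=A(Y)$ and $B=B(Y)$ be the end points of the support of $Q_Y$. An agent knows $A$ and $B$, although it does not know $a(X)$ or $b(X)$.

By the Markov property, $I(Y;U|X)$ is the expected divergence of $Q_Y$ from $f(\cdot|X)$. Since this is finite, $Q_Y$ almost surely has a density $q(\cdot|Y)$ that vanishes outside $[a(X),b(X)]$. Hence, almost surely,
$$
a(X)\le A<U<B\le b(X). \tag{3}
$$
Also, the information density $\imath=\log\big(q(U|Y)/f(U|X)\big)$ is integrable.

Each agent draws $U$ from $Q_Y$ and computes
$$
T=\lfloor LU\rfloor,\qquad J=1+\min\{T-\lfloor LA\rfloor,\ \lfloor LB\rfloor-T\}.
$$
Thus $T$ indexes the cell of width $1/L$ that contains $U$. The integer $J\ge1$ is the position of that cell, counted from the nearer end of $[A,B]$. The agent tosses a coin $S\in\{0,1\}$ that equals $1$ with probability $w=J^{-3/4}$, and its report is
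$$
V=\begin{cases}T,&S=1,\\ *,&S=0.\end{cases}
$$
Agents use independent randomness, so $V_1,\dots,V_L$ are i.i.d. given $X$.

Put $G=\min\{U-A,\,B-U\}$. This does not depend on $L$, and it is positive by (3). From the definition of $J$,
$$
LG<J<LG+2. \tag{4}
$$
So $J\to\infty$ almost surely as $L\to\infty$. By dominated convergence, every fixed integrable $\Phi\ge0$ satisfies
$$
E[w\Phi]\le E[J^{-1/4}\Phi]\longrightarrow0. \tag{5}
$$

### B. Analysis of code rate

**Proposition 1.** $H(V_1,\dots,V_L)=o(L)$.

*Proof.* We have $H(V_1,\dots,V_L)=L\,H(V|X)+I(X;V_1,\dots,V_L)$, and we treat the two terms in turn. Both estimates use $\log(1+z)\le\sqrt z$ for $z\ge0$.

*First term.* Let $f_k=\Pr\{T=k|X\}$ and $q_k=\Pr\{T=k|Y\}$. Entropy is at most cross-entropy, so on the event $S=1$ we may describe $T$ using the distribution $(f_k)$. This gives
$$
H(V|X)\le H(S)+E\Big[w\log\frac1{f_T}\Big]
=H(S)+E\Big[w\log\frac{q_T}{f_T}\Big]+E\Big[w\log\frac1{q_T}\Big]. \tag{6}
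$$
By (5), $ES=Ew\to0$, so $H(S)\to0$.

Given $(X,Y)$, the weight $w$ is constant on each cell. The log-sum inequality, applied cell by cell, bounds the middle term of (6) by $E[w\,\imath]$. This tends to zero by (5) with $\Phi=|\imath|$.

Given $Y$, at most two cells share any value of $J$. Hence $E[J^{-5/4}/q_T]\le2\sum_{j\ge1}j^{-5/4}\le10$. By Cauchy–Schwarz and (5), the last term of (6) is at most
$$
E\big[J^{-1/8}\cdot J^{-5/8}q_T^{-1/2}\big]\le\big(10\,E J^{-1/4}\big)^{1/2}\longrightarrow0 .
$$
Thus $H(V|X)\to0$.

*Second term.* For $k\in\mathbb Z$, let $N_k$ be the number of agents who report $k$, and let $\mu_k=EN_k=L\Pr\{V=k\}$. The reports are i.i.d. given $X$, so these counts are a sufficient statistic for $X$. The geometric law maximizes entropy on $\{0,1,2,\dots\}$ for a given mean, so
$$
H(N_k)\le\log(1+\mu_k)+\mu_k\log(1+1/\mu_k)\le2\sqrt{\mu_k}.
$$
Now apply Cauchy–Schwarz with the weights $1+k^2/L^2$, whose reciprocals sum to at most $1+\pi L\le5L$. Since $|T|/L\le|U|+1$,
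$$
I(X;V_1,\dots,V_L)\le\sum_kH(N_k)\le2\sum_k\sqrt{\mu_k}
\le2\Big(5L\cdot L\,E\big[w\big(1+(|U|+1)^2\big)\big]\Big)^{1/2}.
$$
This is $o(L)$ by (5), because $EU^2<\infty$. ∎

### C. Estimation scheme

Extend $l$ to a $K$-Lipschitz map from $\mathbb R$ to $[0,1]$, for instance by $l(v)=\min\{1,\inf_x[x+K|v-a(x)-b(x)|]\}$. Let $V_{\min}$ and $V_{\max}$ be the smallest and largest reports other than $*$. The CEO's estimate is
$$
\hat X=l\Big(\frac{V_{\min}+V_{\max}}L\Big),
$$
or $\hat X=0$ if every agent is silent.

**Proposition 2.** *There is a constant $C$ such that $E(\hat X-X)^2\le C/L^2$ for all $L\ge1/\epsilon$.*

*Proof.* Condition on $X=x$, write $a,b$ for $a(x),b(x)$, and let $1\le s\le\epsilon L$.

If $U\le a+s/L$, then $G\le s/L$ by (3). So $J\le3s$ by (4), and $w\ge s^{-3/4}/3$. By (P3), each agent therefore has probability at least $\delta s^{1/4}/(3L)$ of drawing such a $U$ and reporting it. The same holds for $U\ge b-s/L$.

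The agents are conditionally independent. So, except with probability $2e^{-\delta s^{1/4}/3}$, there are reports of both kinds, and then
$$
La-1<V_{\min}\le La+s,\qquad Lb-s-1<V_{\max}\le Lb .
$$
In that case $|\hat X-x|\le K(s+2)/L\le3Ks/L$.

Thus $Z=L|\hat X-X|/(3K)$ satisfies $\Pr\{Z>s\}\le2e^{-\delta s^{1/4}/3}$ for $1\le s\le\epsilon L$. Also $Z\le L/(3K)$ always. Therefore
$$
EZ^2\le1+\int_1^\infty4s\,e^{-\delta s^{1/4}/3}\,ds+\frac{2L^2}{9K^2}\,e^{-\delta(\epsilon L)^{1/4}/3},
$$
which is bounded in $L$. ∎

### D. Encoding and decoding

The only coding theorem we need is the lossless one of Slepian and Wolf [9], in Cover's form for countable alphabets and several encoders [10].

**Proposition 3** ([9], [10]). *Let $V_1,\dots,V_L$ take countably many values, and let $H(V_1,\dots,V_L)<R<\infty$. Then $n$ i.i.d. copies of this vector can be encoded by $L$ separate encoders, at sum rate at most $R$, and decoded jointly with error probability tending to zero as $n\to\infty$.*

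*Proof of Theorem 1(a).* Fix $\rho>0$ and take $L=\lfloor R/\rho\rfloor$. For large $R$, Proposition 1 gives $H(V_1,\dots,V_L)<\rho L\le R$.

The agents form their reports independently at each time and send them by Proposition 3. The CEO applies the estimator of Proposition 2 letter by letter. Squared errors are at most $1$, so decoding errors contribute nothing as $n\to\infty$. The distortion is an average over the agents' private randomness, so some fixed value of that randomness gives a deterministic code that does at least as well.

Hence $D(R)\le D(L,R)\le C/L^2$, and so $\overline\beta\le C\rho^2$. Since $\rho$ is arbitrary, $\beta=0$. ∎

The proof in [5] writes $I(Y;U|X)$ as $I(Y;U)-I(X;U)$, and so implicitly assumes $I(Y;U)<\infty$. Under that extra assumption our argument is shorter still. Replacing $f(\cdot|X)$ by the marginal density of $U$ in (6) gives $H(V)\to0$. Each agent can then compress its own reports, with no need for binning or for the second half of Proposition 1.

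## IV. Converse Coding Theorem

### A. Proof of the lower bound

*Proof of Theorem 1(b).* Each $W(\cdot|x)$ is a density, so for some rational $y_0$ the bit $U_0=\mathbf 1\{Y\le y_0\}$ has $H(U_0|X)>0$. Let $U$ equal $U_0$ with probability $\eta$ and an erasure symbol otherwise, the choice being independent of $(X,Y)$. Then
$$
0<I(Y;U|X)=\eta H(U_0|X)\le\eta\log2 .
$$
Letting $\eta\downarrow0$ shows that the infimum in (2) is zero and is not attained.

It remains to exclude the product $0\cdot\infty$. Take $U\in\mathcal S(W)$ and $0<\Delta\le2K\epsilon$, and put $r=\Delta/(2K)$. By (P2), either $a$ or $b$ changes by at least $r$ between $\theta$ and $\theta+\Delta$. By (P3), there is then a half-line $\Lambda$ that has probability at least $\delta r$ under one of the two conditional laws of $U$, and probability zero under the other.

The set $\{y:Q_y(\Lambda)>0\}$ has the same property for the two conditional laws of $Y$. Cauchy–Schwarz on its complement gives
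$$
\int\sqrt{W(y|\theta)W(y|\theta+\Delta)}\,dy\le\sqrt{1-\delta r}.
$$
So $\mathsf C(\theta,\Delta)\ge\delta r/2$ and $g(\theta)\ge\delta/(4K)$. The integral in (2) equals $E[g(X)^{-2}]$, which is at most $16K^2/\delta^2$. ∎

### B. The lower bound has no positive version

This subsection is not needed for (1) or (2). It shows that nothing was lost by reading the minimum of [5] as an infimum.

*Proof of Theorem 1(c).* Let $X$ and $\Xi$ be uniform on $[0,1]$, and let $\Pr\{M=m\}=p_m=\frac34\,4^{-m}$ for $m\ge0$, all independent. Consider the additive noise channel
$$
Y=X+3M+2^{-M}\Xi .
$$
An agent can recover $M=\lfloor Y/3\rfloor$, and hence $U=X+2^{-M}\Xi$. Given $X=x$, this $U$ has support $[x,x+1]$ and density at least $3/4$ there. So Property 1 holds.

For $0<s<1$ and $0<\Delta<1$,
$$
\int W^s(y|\theta)\,W^{1-s}(y|\theta+\Delta)\,dy=1-\sum_mp_m\min\{1,2^m\Delta\}.
$$
Hence $g(\theta)=\sum_mp_m2^m=3/2$, and the integral in (2) equals $4/9$.

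Now fix $m\ge1$ and use $L=3m4^m$ agents, so that $2m\le Lp_m\le3m$. Each agent reports $V=\lfloor2^mU\rfloor$ if $M=m$, and $*$ otherwise. The total entropy is at most
$$
L\,H(V)\le Lp_m\big(\log(e/p_m)+\log(2^m+2)\big)=O(m^2).
$$
Any report other than $*$ satisfies $|2^{-m}V-X|\le2^{-m}$. All agents are silent with probability at most $e^{-2m}\le4^{-m}$.

By Proposition 3, distortion $2\cdot4^{-m}$ is therefore achievable at sum rate $O(m^2)$. So $D(R)=O(e^{-c\sqrt R})$ for some $c>0$, and $\beta=0$. A positive number in place of the infimum would make the right side of (2) positive. ∎

## V. Discussion

Both inequalities of [5] hold, but they do not show that $D(R)$ has exact order $1/R^2$, as is inferred there. Whenever the upper bound is finite, the distortion is $o(1/R^2)$. Under Property 1 it can even decay faster than every power of $R$.

The reason is that the number of agents and the sum rate are different resources. The converse argument in [5] links them by bounding $R$ below by $L$ times the least information carried by any one agent. That information is at most $R/L$, and $D(R)$ is defined by letting $L\to\infty$ at fixed $R$, so it cannot be kept away from zero. Censoring exploits the same freedom in the direct part.

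Two questions remain. The first is the true order of $D(R)$ for particular channels, since our proof gives no rate for the $o(\cdot)$ term. The second concerns channels for which every $U\in\mathcal S(W)$ has $I(Y;U|X)=\infty$, where (1) and (2) hold but give no information about $\beta$. A positive lower bound for such channels would need hypotheses beyond Property 1. It would presumably compare an agent's rate with the statistical value of its message, as in [1] and [2], rather than bound the two separately.

## References

[1] T. Berger, Z. Zhang, and H. Viswanathan, "The CEO problem," *IEEE Trans. Inf. Theory*, vol. 42, no. 3, pp. 887–902, 1996.

[2] H. Viswanathan and T. Berger, "The quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 43, no. 5, pp. 1549–1559, 1997.

[3] Y. Oohama, "The rate-distortion function for the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, vol. 44, no. 3, pp. 1057–1070, 1998.

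[4] K. Eswaran and M. Gastpar, "Remote source coding under Gaussian noise: Dueling roles of power and entropy power," *IEEE Trans. Inf. Theory*, vol. 65, no. 7, pp. 4486–4498, 2019.

[5] A. Vempaty and L. R. Varshney, "The non-regular CEO problem," *IEEE Trans. Inf. Theory*, vol. 61, 2015; arXiv:1408.0573.

[6] D. Seo and L. R. Varshney, "The CEO problem with $r$th power of difference and logarithmic distortions," *IEEE Trans. Inf. Theory*, vol. 67, 2021; arXiv:1812.00903.

[7] C. Rago, P. Willett, and Y. Bar-Shalom, "Censoring sensors: A low-communication-rate scheme for distributed detection," *IEEE Trans. Aerosp. Electron. Syst.*, vol. 32, no. 2, pp. 554–568, 1996.

[8] A. Weiss, Y. Kochman, and G. W. Wornell, "A joint data compression and time-delay estimation method for distributed systems via extremum encoding," arXiv:2404.09244, 2024.

[9] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, pp. 471–480, 1973.

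[10] T. M. Cover, "A proof of the data compression theorem of Slepian and Wolf for ergodic sources," *IEEE Trans. Inf. Theory*, vol. 21, no. 2, pp. 226–228, 1975.
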